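\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Identification of Point Sources and an Unknown Medium in the Heat Equation from One Boundary Sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\rho\p_tu-\Delta u+qu=F$ in a domain of $\RR^d$, $d\ge2$, when the coefficients $\rho$, $q$ and the point sources in $F$ are all unknown. We prove that in a generic domain of class $C^k$, $2\le k<\infty$, the flux at a single boundary point determines both coefficients, together with the number, the locations and the amplitudes of the sources. This holds for every position of the sensor, every observation time, all smooth coefficients for which the metric $\rho|\mathrm{d}x|^2$ is simple, and all piecewise exponential-polynomial amplitudes. In a generic $C^\infty$ domain the same is true for Gevrey coefficients; in the plane it fails for $C^\infty$ coefficients. The proof combines a metric entropy argument, the second variation of Green's function with respect to the boundary, the two-constants theorem and the geodesic ray transform.
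\end{abstract}

\section{Introduction}
Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded domain with $C^2$ boundary, and let $u$ solve
\begin{equation}\label{eqn:heat}
\left\{\begin{aligned}
\rho(x)\p_tu-\Delta u+q(x)u&=F,\quad\mbox{in }\Omega\times(0,T),\\
u&=0,\quad\mbox{on }\p\Omega\times(0,T),\\
u&=0,\quad\mbox{in }\Omega\times\{0\},
\end{aligned}\right.
\end{equation}
with finitely many point sources
\begin{equation}\label{eqn:source}
F(x,t)=\sum_{i=1}^Ng_i(t)\delta(x-p_i),\qquad p_i\in\Omega.
\end{equation}
We call the pair formed by the heat capacity $\rho>0$ and the absorption coefficient $q$ the medium. The data consist of one scalar function of time, the flux $\p_\nu u(z,t)$ at one point $z\in\p\Omega$. We ask whether this function determines the sources and the medium simultaneously. The question is natural in pollution monitoring, where sensors are few, the sources cannot be controlled, and the material through which the contaminant travels is seldom known.

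Two lines of research are related to this problem. The first recovers sources in a known medium. With data on an open part of the boundary, point sources are identified by unique continuation \cite{ElBadia,Andrle}. The study of finitely many sensors goes back to Hettlich and Rundell \cite{HR}, who recovered the support of a source in the unit disc from two flux traces. In the same geometry, two sensors determine separable sources \cite{RZ}, a point source \cite{GZZ} and measure-valued sources \cite{DCK}. Gong, Jin, Kian and Liu \cite{GJKL}, whose work is our starting point, recover one point source with a piecewise constant amplitude in the unit ball from $d$ sensors, and one with a compactly supported amplitude in a simply connected planar domain from three sensors. Jin and Zhou \cite{JZ} find sharp sensor counts for several radial sources in the whole space. In all these works on sparse data the operator is $\p_t-\Delta$, and the proofs use its explicit eigenfunctions or kernels.

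The second line recovers coefficients from one experiment. In one dimension a single time trace is enough, by inverse Sturm--Liouville theory \cite{Pierce}. In higher dimensions, Kian \cite{Kian} determines coefficients and internal sources from a single measurement, but with a specially designed boundary input and with data on an open part of the boundary. One does not expect finitely many time traces to determine a function of $d$ variables, and in the ball one trace certainly does not. We show that in a typical domain one trace does.

We now describe the admissible domains, media and sources. Let $\BB$ be the unit ball. For $k\in\{2,3,\ldots\}\cup\{\infty\}$, let $\mathcal E^k$ be the set of $C^k$ embeddings $\Phi\colon\overline\BB\to\RR^d$. It is open in $C^k(\overline\BB;\RR^d)$, and hence is a Baire space. The domain $\Omega=\Phi(\BB)$ is known. The class of media is
\[
\mathcal M^k=\{(\rho,q):\ \rho>0,\ \ \rho-1,\,q\in C_c^\infty(\RR^d;\RR)\},\qquad k<\infty.
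\]
For $k=\infty$ we require in addition that $\rho$ and $q$ be Gevrey functions of some order, i.e., that for some integer $j$,
\begin{equation}\label{eqn:gevrey}
|\p^\beta\rho|+|\p^\beta q|\le j^{1+|\beta|}(\beta!)^j\quad\mbox{for all multi-indices }\beta.
\end{equation}
Only the restrictions to $\overline\Omega$ enter \eqref{eqn:heat}, and nothing is prescribed near $\p\Omega$. A compact Riemannian manifold is simple if its boundary is strictly convex and the exponential map at each point is a diffeomorphism onto it. We say that $\rho$ is \emph{simple on} $\Omega$ if, for the metric $\rho|\mathrm{d}x|^2$, the second fundamental form of $\p\Omega$ is positive definite and $\overline\Omega$ lies in the interior of a smooth simple domain. For smooth $\p\Omega$ this is the usual notion \cite{PSU}. It is an open condition on $(\Phi,\rho)\in C^2\times C^3$. In particular, on a domain with positive principal curvatures, $\rho=1$ and all nearby $\rho$ are simple.

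An exponential polynomial is a real solution of a homogeneous linear differential equation with constant coefficients. The class of sources is
\[
\mathcal A_{\rm pwe}=\{F\mbox{ of the form \eqref{eqn:source}}:\ \mbox{each $g_i$ is piecewise an exponential polynomial}\},
\]
with finitely many pieces. The number $N$, the partitions, and the degrees, frequencies and decay rates of the pieces are unknown and not bounded a priori. This class contains the piecewise constant amplitudes of \cite{GJKL}.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $2\le k\le\infty$. There is a dense $G_\delta$ set $\mathcal R\subset\mathcal E^k$ such that every $\Omega=\Phi(\BB)$, $\Phi\in\mathcal R$, has the following property. Let $z\in\p\Omega$ and $T>0$. Let $(\rho,q),(\wt\rho,\wt q)\in\mathcal M^k$, with $\rho$ and $\wt\rho$ simple on $\Omega$, and let $F,\wt F\in\mathcal A_{\rm pwe}$, with $F\ne0$. If the corresponding solutions of \eqref{eqn:heat} satisfy
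\begin{equation}\label{eqn:data}
\p_\nu u(z,t)=\p_\nu\wt u(z,t),\qquad 0<t<T,
\end{equation}
then $\rho=\wt\rho$ and $q=\wt q$ on $\overline\Omega$, and $F=\wt F$.
\end{theorem}

Two special cases deserve to be stated separately.

\begin{corollary}\label{cor:main}
Let $\Omega$ be as in Theorem \ref{thm:main}, let $z\in\p\Omega$, and consider nonzero sources $F\in\mathcal A_{\rm pwe}$.
\begin{itemize}
\item[{\rm(i)}] If $\p\Omega$ has positive principal curvatures, then for the equation $\p_tu-\Delta u+qu=F$ the trace $\p_\nu u(z,\cdot)$ determines $q$ and $F$, among all $q$ with $(1,q)\in\mathcal M^k$.
\item[{\rm(ii)}] For the equation $\p_tu-\nabla\cdot(a\nabla u)+qu=F$, the trace $a(z)\p_\nu u(z,\cdot)$ determines $a$, $q$ and $F$, among all $(a,q)\in\mathcal M^k$ with $1/a$ simple on $\Omega$.
\end{itemize}
\end{corollary}

The set $\mathcal R$ does not depend on the media, the sources or the sensor, and this is the main point. For a medium fixed in advance, results with one sensor can be derived from the generic simplicity of the spectrum \cite{Uhlenbeck,Henry}. Here the domain is chosen first, and there are no exceptional media in an infinite-dimensional class. The domains in (i) form an open subset of $\mathcal E^k$, so the result applies to generic small deformations of a ball or an ellipsoid. To the best of our knowledge, Theorem \ref{thm:main} is the first result that determines a general multidimensional coefficient of the linear heat equation from point sources and finitely many flux sensors.

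The second theorem allows amplitudes that are merely integrable.

\begin{theorem}\label{thm:rough}
The conclusion of Theorem \ref{thm:main} remains true, with the same set $\mathcal R$, if the assumption on $F$ and $\wt F$ is replaced by one of the following.
\begin{itemize}
\item[{\rm(i)}] $F=g(t)\mu$ and $\wt F=g(t)\wt\mu$, where $g\in L^1(0,T)$ is nonzero, and $\mu\ne0$ and $\wt\mu$ are finite real combinations of Dirac masses in $\Omega$.
\item[{\rm(ii)}] $F=g(t)\delta(x-p)$ and $\wt F=\wt g(t)\delta(x-\wt p)$, where $g,\wt g\in L^1(0,T)$ agree with nonzero exponential polynomials near $t=0$.
\end{itemize}
\end{theorem}

The mechanism is that small irregularities of the boundary act as additional sensors. After a Laplace transform in time, the data are the transfer function of a wave equation. Two tiny bumps at $y,y'\in\p\Omega$ produce an echo along the route $p_i\to y\to y'\to z$, and this echo records the length of the geodesic from $y$ to $y'$ and the integral of $q/\rho$ over it. A second medium might imitate one such echo. However, there are far more patterns of bumps than there are smooth media that can be told apart at the relevant precision, and a pigeonhole argument excludes imitation for all media at once. The size of the echo is computed for real values of the Laplace parameter, so no microlocal analysis is needed.

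Several ingredients are borrowed. The reduction by time analyticity and Laplace transform is used in \cite{GJKL}. The comparison of the entropy of the unknowns with the number of perturbations is familiar from embedding theorems \cite{SYC} and, for proving instability, from \cite{Mandache}. The pigeonhole step is a decoupling argument of the kind used in \cite{CTV}. The final geometric step rests on the theorems of Mukhometov \cite{Muk77,Muk81}. That an irregular cavity can replace an array of sensors is known experimentally from one-channel time reversal \cite{DF}.

Section \ref{sec:prelim} contains the estimates for Green's function and the geometric tools. The theorems are proved in Section \ref{sec:proof}. Section \ref{sec:disc} shows by examples that the assumptions on the domain, the smoothness and the amplitudes cannot simply be removed. We write $c$ and $C$ for positive constants that may change from line to line. The letter $A$ denotes an exponent that may also change, but depends only on $d$ and, in Section \ref{sec:proof}, on a polynomial degree $J$.

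\section{Preliminaries on the direct problem}\label{sec:prelim}
In this section $j\ge1$ is fixed, $1/j\le\rho\le j$ and $|q|\le j$. For $\zeta\in\mathbb C$ we set $\sigma=\Re\zeta$. We use the space $\mathcal W=W^{2,2d}(\Omega)\cap W^{1,2d}_0(\Omega)$, which embeds into $C^{1,1/2}(\overline\Omega)$.

\subsection{Green's function and the boundary flux}
We begin with an estimate of Agmon type \cite{Agmon}.

\begin{lemma}\label{lem:agmon}
Let $\sigma\ge1$, let $W$ be real with $|W|\le j|\zeta|^2$, and let $\phi$ be a real Lipschitz function with
\begin{equation}\label{eqn:eik}
|\nabla\phi|^2\le\rho+(W-1)|\zeta|^{-2}\quad\mbox{a.e. in }\Omega.
\end{equation}
Then $L=-\Delta+W+\zeta^2\rho\colon\mathcal W\to L^{2d}(\Omega)$ has an inverse of norm at most $C|\zeta|^A$. For every $\delta>0$, its kernel $G$ satisfies
\[
|\p_x^\beta\p_{x'}^{\beta'}G(x,x')|\le C_\delta|\zeta|^{d+3}e^{-\sigma(\phi(x)-\phi(x'))},\qquad x,x'\in\overline\Omega,\ |x-x'|\ge\delta,\ |\beta|,|\beta'|\le1.
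\]
The constants are uniform under small $C^2$ perturbations of $\Omega$.
\end{lemma}
\begin{proof}
Let $Lw=f$ with $w\in H^1_0(\Omega)$. Multiplying by $\overline\zeta\,\overline we^{2\sigma\phi}$ and taking real parts gives
\[
\sigma\int_\Omega\Big(|\nabla w|^2+2\Re\big(\overline\zeta\,\overline w\,\nabla\phi\cdot\nabla w\big)+(W+|\zeta|^2\rho)|w|^2\Big)e^{2\sigma\phi}\d x=\Re\int_\Omega\overline\zeta f\overline we^{2\sigma\phi}\d x.
\]
By \eqref{eqn:eik}, the bracket is at least $|w|^2$. Hence
\begin{equation}\label{eqn:weighted}
\|e^{\sigma\phi}w\|_{L^2}\le|\zeta|\,\|e^{\sigma\phi}f\|_{L^2}.
\end{equation}
The function $\phi=0$ also satisfies \eqref{eqn:eik}, so $L$ is invertible by the Fredholm alternative. The bound on $L^{-1}$ follows from \eqref{eqn:weighted} with $\phi=0$, the estimate $\|w\|_{\mathcal W}\le C(\|f\|_{L^{2d}}+|\zeta|^2\|w\|_{L^{2d}})$ \cite[Chapter 9]{GT}, and interpolation of $L^{2d}$ between $\mathcal W$ and $L^2$.

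Let $r=c_\delta/|\zeta|$ with $c_\delta$ small. If $Lw=0$ in $\Omega\cap B(x,r)$ and $w=0$ on $\p\Omega\cap B(x,r)$, rescaled local estimates give $|w(x)|+|\nabla w(x)|\le Cr^{-1-d/2}\|w\|_{L^2(\Omega\cap B(x,r))}$. Apply this to $w=L^{-1}f$ with $f$ supported in $B(x',r)$. Since $\sigma\phi$ varies by $O(1)$ on each of the two balls, \eqref{eqn:weighted} and duality yield
\[
\|\p_x^\beta G(x,\cdot)\|_{L^2(\Omega\cap B(x',r))}\le C|\zeta|^{2+d/2}e^{-\sigma(\phi(x)-\phi(x'))}.
\]
A second application of the local estimate, in the variable $x'$, completes the proof.
\end{proof}

Let $G_{\rho,q}(x,x';\zeta)$ be the Dirichlet Green's function of $-\Delta+q+\zeta^2\rho$. For distinct $x,x'\in\overline\Omega$, we write $\G_{\rho,q}(x,x';\zeta)$ for $G_{\rho,q}$ with $-\p_\nu$ applied in each argument that lies on $\p\Omega$. This kernel is symmetric and holomorphic in $\zeta$. For large real $\zeta$ it is positive, by the maximum principle and Hopf's lemma. We omit indices and arguments that are clear from the context.

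Let $\sigma\ge2j$. Lemma \ref{lem:agmon} applies with $W=q$ and $\phi=|\cdot-x'|/\sqrt{2j}$. Together with $\mathcal W\subset C^1(\overline\Omega)$ and duality, it gives for $|\beta|,|\beta'|\le1$
\begin{equation}\label{eqn:crude}
|\p_x^\beta\p_{x'}^{\beta'}G(x,x')|\le C_\delta|\zeta|^{d+3}e^{-c_\delta\sigma}\ \ (|x-x'|\ge\delta),\qquad \|\p_x^\beta G(x,\cdot)\|_{L^1(\Omega)}\le C|\zeta|^A.
\end{equation}

The solution of \eqref{eqn:heat} is understood in the transposition sense, or equivalently through Duhamel's formula.

\begin{lemma}\label{lem:flux}
Fix $z\in\p\Omega$. For each $p\in\Omega$ there is a function $K(p,\cdot)$, holomorphic and $O(e^{C|t|})$ in the sector $|\arg t|<\pi/4$, whose Laplace transform is $\G(p,z;\sqrt\lambda)$ for large $\lambda$. For $g_i\in L^1(0,T)$,
\[
-\p_\nu u(z,t)=\sum_{i=1}^N\int_0^tg_i(t-s)K(p_i,s)\d s.
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of the rays $\lambda_0+e^{\pm3\pi\mathrm i/4}[0,\infty)$. For large $\lambda_0$ we have $\Re\sqrt\lambda\ge\max(2j,c|\lambda|^{1/2})$ on $\Gamma$ and to its right. The operator $\rho^{-1}(\Delta-q)$ generates an analytic semigroup, and the response to the source $\delta(t)\delta(x-p)$ is $\frac1{2\pi\mathrm i}\int_\Gamma e^{\lambda t}G(x,p;\sqrt\lambda)\d\lambda$. By \eqref{eqn:crude}, for $x$ away from $p$, this integral and its gradient in $x$ converge absolutely in the sector and are bounded by $Ce^{\lambda_0|t|}$. We set $K(p,t)=\frac1{2\pi\mathrm i}\int_\Gamma e^{\lambda t}\G(p,z;\sqrt\lambda)\d\lambda$. The assertions follow from the formulas of Cauchy and Duhamel.
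\end{proof}

\subsection{Asymptotics of Green's function}
In the rest of Section \ref{sec:prelim}, $\p\Omega$ is smooth and the coefficients range over a bounded subset of $C^{10}$. If $\rho$ is simple on $\Omega$, distinct points $x,x'\in\overline\Omega$ are joined by a unique geodesic. Its interior lies in $\Omega$, and it is transversal to $\p\Omega$ at any endpoint on the boundary. We denote its length by $\tau_\rho(x,x')$, and the integral of $f$ over it, with respect to Riemannian arc length, by $X_\rho f(x,x')$. Since $|\nabla_x\tau_\rho|^2=\rho$, we may take $\phi=(1-j(j+1)|\zeta|^{-2})\tau_\rho(\cdot,x')$ in Lemma \ref{lem:agmon}. This gives
\begin{equation}\label{eqn:upper}
|\G_{\rho,q}(x,x';\zeta)|\le C_\delta|\zeta|^{d+3}e^{-\sigma\tau_\rho(x,x')},\qquad \sigma\ge2j,\ |x-x'|\ge\delta.
\end{equation}
The next lemma shows that on the real axis this bound is sharp up to a power, and it isolates the effect of $q$.

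\begin{lemma}\label{lem:real}
Let $\rho$ be simple on $\Omega$, $x\in\p\Omega$ and $x'\in\overline\Omega\setminus\{x\}$. As $\kappa\to+\infty$,
\begin{itemize}
\item[{\rm(i)}] $\G_{\rho,0}(x,x';\kappa)\ge c\kappa^{-A}e^{-\kappa\tau_\rho(x,x')}$;
\item[{\rm(ii)}] $\displaystyle\log\frac{\G_{\rho,q}(x,x';\kappa)}{\G_{\rho,0}(x,x';\kappa)}=-\frac1{2\kappa}X_\rho(q/\rho)(x,x')+O(\kappa^{-3/2}\log\kappa)$.
\end{itemize}
Both estimates are uniform in $q$, under small $C^{10}$ perturbations of $\rho$, and under small displacements of $x$ and $x'$ that keep boundary points on the boundary.
\end{lemma}
\begin{proof}
(i) Put $\ell=\tau_\rho(x,x')$, and suppose first that $x'\in\Omega$. We use geodesic polar coordinates $(r,\omega)$ at $x$, where $\omega\in\RR^{d-1}$ are normal coordinates on the sphere of directions, centered at the direction of $x'$. For small $r_1>0$, the region $0<r\le\ell+r_1$, $|\omega|\le r_1$ lies in $\Omega$. There
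\[
\rho^{-1}\Delta=\p_r^2+\frac{\beta_0}r\p_r+\frac1{r^2}\Big(\sum_{i,l}\gamma_{il}\p_{\omega_i}\p_{\omega_l}+\beta\cdot\nabla_\omega\Big).
\]
The coefficients are bounded and $\gamma$ is uniformly positive definite, because there are no conjugate points. As $(r,\omega)\to0$, we have $\gamma\to I$, $\beta_0\to d-1$ and $\beta\to0$. With constants $A_0$, $b$ and $S$ to be chosen in this order, consider
\[
v=e^{-(\kappa+b)r}(\kappa r)^{-A_0}\theta^2,\quad\theta=1-\kappa r|\omega|^2,\qquad\mbox{on }Q=\{S/\kappa\le r\le\ell+r_1,\ \theta\ge0\}.
\]
On $Q$ we have $|\omega|\le S^{-1/2}$. A direct computation shows that $(\rho^{-1}\Delta-\kappa^2)v$ is the product of $\frac\kappa re^{-(\kappa+b)r}(\kappa r)^{-A_0}$ and
\[
\big(2(A_0+br)-\beta_0\big)\theta^2+4\theta(1-\theta)+8\kappa r\,\gamma\omega\cdot\omega-4\theta(\tr\gamma+\beta\cdot\omega)+O\big((\kappa r)^{-1}\big).
\]
Where $\gamma\ge\gamma_0I$ and $|\beta_0|+4|\tr\gamma+\beta\cdot\omega|\le\gamma_1$, this expression is at least
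\[
2(A_0+br)\theta^2-(\gamma_1+8\gamma_0)\theta+8\gamma_0-\frac C{\kappa r}\ \ge\ 4\gamma_0-\frac CS,
\]
provided that $A_0+br\ge(\gamma_1+8\gamma_0)^2/(32\gamma_0)$. For small $r$ and $|\omega|$ we may take $\gamma_0=1/2$ and $\gamma_1=5d$, and this fixes $A_0$ in terms of $d$ alone. A large $b$ handles the remaining values of $r$. For large $S$ we then have $(\Delta-\kappa^2\rho)v\ge0$ in $Q\subset\Omega$.

The base $Q\cap\{r=S/\kappa\}$ lies in a nontangential cone at $x$, at distance comparable to $1/\kappa$ from $x$. Let $B\subset\Omega$ be the ball of radius $R/\kappa$ tangent to $\p\Omega$ at $x$. For large fixed $R$, the base lies in $B$, at distance at least $c/\kappa$ from $\p B$. By the maximum principle, $\G_{\rho,0}(x,\cdot)$ dominates the Poisson kernel of $-\Delta+j\kappa^2$ in $B$ with pole $x$. By scaling, the latter is at least $c\kappa^{d-1}\ge c$ on the base. Now $v\le1$ on the base, $v=0$ where $\theta=0$, and $v\le e^{-\kappa(\ell+r_1)}$ where $r=\ell+r_1$. The maximum principle therefore gives
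\[
\G_{\rho,0}(x,\cdot)\ge c\big(v-e^{-\kappa(\ell+r_1)}\big)\quad\mbox{in }Q.
\]
Evaluating at $x'$, where $r=\ell$ and $\omega=0$, proves (i) in this case.

If $x'\in\p\Omega$, let $B$ be the ball of radius $1/\kappa$ about the midpoint of the geodesic. The resolvent identity and positivity give
\[
\G_{\rho,0}(x,x';\kappa)\ge(2\kappa+1)\int_B\rho(w)\,\G_{\rho,0}(x,w;\kappa)\,\G_{\rho,0}(w,x';\kappa+1)\d w,
\]
and the first case applies to both factors.

(ii) Let $f(s)=\log\G_{\rho,sq}(x,x';\kappa)$ for $|s|\le s_0:=\kappa^{3/2}$. For interior points, the Feynman--Kac formula represents $G_{\rho,sq}$ as an integral of exponentials of affine functions of $s$ against a positive measure. So $G_{\rho,sq}$ is log-convex in $s$ by H\"older's inequality. This property passes to the normal derivatives, which are limits of $G_{\rho,sq}$ divided by distances to the boundary. Thus $f$ is convex.

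The Lipschitz functions $r=\tau_\rho(x,\cdot)$ and $\psi=X_\rho(q/\rho)(x,\cdot)$ satisfy $|\nabla r|^2=\rho$ and $\nabla r\cdot\nabla\psi=q$. Hence $\phi=(1-C/\kappa)(r\pm\frac12\kappa^{-1/2}\psi)$ satisfies \eqref{eqn:eik} with $W=\pm s_0q$ and $\zeta=\kappa$, if $C$ is large. By Lemma \ref{lem:agmon} and part (i),
\[
f(\pm s_0)-f(0)\le\mp\tfrac12\kappa^{1/2}\psi(x')+C\log\kappa.
\]
Convexity gives $(f(0)-f(-s_0))/s_0\le f(1)-f(0)\le(f(s_0)-f(0))/s_0$, and (ii) follows. All the constants have the stated uniformity.
\end{proof}

\subsection{Variation of the boundary}
Let $z\in\p\Omega$, $\sigma\ge2j$, and let $p\in\Omega$ satisfy $\dist(p,\p\Omega)\ge1/j$. Let $V$ be a smooth vector field that is small in $C^2$ and supported within distance $1/(4j)$ of $\p\Omega$. With $\Psi=\mathrm{id}+V$, define
\[
H(V)=H(V;\rho,q,p,z,\zeta)=|D\Psi(z)^{-\top}\nu(z)|^{-1}\,\G^{\Psi(\Omega)}_{\rho,q}(p,\Psi(z);\zeta),
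\]
where the superscript indicates the domain. The normalizing factor does not depend on $\rho$, $q$ or $p$. For distinct $y,y'\in\p\Omega\setminus\{z\}$, put
\begin{equation}\label{eqn:Pi}
\Pi_{\rho,q}(p,y,y';\zeta)=\G_{\rho,q}(p,y;\zeta)\,\G_{\rho,q}(y,y';\zeta)\,\G_{\rho,q}(y',z;\zeta).
\end{equation}

\begin{lemma}\label{lem:var}
The following statements hold for $V$ in a $C^2$ ball that does not depend on $\zeta$.
\begin{itemize}
\item[{\rm(i)}] $H$ and its derivatives in $V$ up to order three, with respect to the $C^2$ norm, are bounded by $C|\zeta|^A$.
\item[{\rm(ii)}] $H(V)$ is H\"older continuous of order $1/2$ in $(\rho,q,p,z)\in L^\infty\times L^\infty\times\RR^d\times\p\Omega$, with constant $C|\zeta|^A$.
\item[{\rm(iii)}] If $V$ and $V'$ have disjoint supports not containing $z$, and $h=V\cdot\nu$, $h'=V'\cdot\nu$, then
\[
H''(0)[V,V']=\int_{\p\Omega}\int_{\p\Omega}h(y)h'(y')\big(\Pi_{\rho,q}(p,y,y')+\Pi_{\rho,q}(p,y',y)\big)\d S_y\d S_{y'}.
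\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $L=-\Delta+q+\zeta^2\rho$ and $L_Vw=(L(w\circ\Psi^{-1}))\circ\Psi$. The map $V\mapsto L_V\in\mathcal L(\mathcal W,L^{2d}(\Omega))$ is of class $C^3$, with derivatives $O(|\zeta|^2)$. By Lemma \ref{lem:agmon} on $\Psi(\Omega)$, we have $\|L_V^{-1}\|\le C|\zeta|^A$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $0$ where $\dist(\cdot,\p\Omega)\le1/(3j)$ and to $1$ where $\dist(\cdot,\p\Omega)\ge1/(2j)$. Put $f=[\Delta,\chi]G(\cdot,p)$, where $G$ is Green's function of $\Omega$. Since $L_V=L$ near $\supp\chi$, the pull-back of Green's function of $\Psi(\Omega)$ with pole $p$ is $\chi G(\cdot,p)+L_V^{-1}f$. Hence
\begin{equation}\label{eqn:H}
H(V)=-\p_\nu(L_V^{-1}f)(z).
\end{equation}
The function $f$ does not depend on $V$, and $\|f\|_{L^\infty}\le C|\zeta|^A$ by \eqref{eqn:crude}. This proves (i).

By \eqref{eqn:crude}, $f$ is Lipschitz in $p$, with constant $C|\zeta|^A$. The same holds in $(\rho,q)$. Indeed, by the resolvent identity, the difference of two Green's functions is the integral of their product against the difference of $q+\zeta^2\rho$. The two poles are separated, so at each point one factor is bounded, and both are integrable, by \eqref{eqn:crude}. The operator $L_V^{-1}$ is also Lipschitz in $(\rho,q)$, with constant $C|\zeta|^A$. Now (ii) follows from \eqref{eqn:H} and $\mathcal W\subset C^{1,1/2}(\overline\Omega)$.

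For (iii), note that $L_{sV+s'V'}=L_{sV}+L_{s'V'}-L$, because the supports are disjoint. With $\dot L=[V\cdot\nabla,L]$ and $\dot L'=[V'\cdot\nabla,L]$, this gives
\[
H''(0)[V,V']=-\p_\nu\big(L^{-1}\dot LL^{-1}\dot L'L^{-1}f+L^{-1}\dot L'L^{-1}\dot LL^{-1}f\big)(z).
\]
If, near $\supp V$, the functions $w$ and $w'$ solve $Lw=Lw'=0$ and vanish on $\p\Omega$, then Green's formula gives Hadamard's identity
\begin{equation}\label{eqn:hadamard}
\int_\Omega(\dot Lw)\,w'\d x=-\int_\Omega L(V\cdot\nabla w)\,w'\d x=-\int_{\p\Omega}h\,\p_\nu w\,\p_\nu w'\d S.
\end{equation}
Since $L^{-1}f=G(\cdot,p)$ near $\supp V'$, the identity \eqref{eqn:hadamard} for $V'$ shows that $w=L^{-1}\dot L'L^{-1}f$ is given by
\[
w(x)=-\int_{\p\Omega}h'(y')\,\G(x,y')\,\G(y',p)\d S_{y'},\qquad x\in\Omega\setminus\supp V'.
\]
Applying \eqref{eqn:hadamard} to this $w$ and to $w'=\G(z,\cdot)$, we obtain
\[
-\p_\nu(L^{-1}\dot Lw)(z)=\int_\Omega(\dot Lw)\,\G(z,\cdot)\d x=\int_{\p\Omega}\int_{\p\Omega}h(y)h'(y')\,\Pi_{\rho,q}(p,y',y)\d S_y\d S_{y'}.
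\]
The other term is treated in the same way.
\end{proof}

\subsection{Boundary distances and the ray transform}
We use Mukhometov's theorem on the geodesic ray transform: \emph{if $\rho\in C^{10}$ is simple on $\Omega$, $f\in C^{10}(\overline\Omega)$ and $X_\rho f=0$ on $\p\Omega\times\p\Omega$, then $f=0$.} See \cite{Muk77,Muk81,PSU}, and \cite{IK} for much weaker regularity assumptions. We need the following variant, in which the data are known only up to a sum of functions of one endpoint.

\begin{lemma}\label{lem:rigid}
Let $\rho$ and $\wt\rho$ be simple on $\Omega$, and let $E=\tau_\rho-\tau_{\wt\rho}$, or $E=X_\rho f$ with $f\in C^{10}(\overline\Omega)$. Suppose that near each point of a dense open subset of $\p\Omega\times\p\Omega$, $E(y,y')$ is the sum of a function of $y$ and a function of $y'$. Then $\rho=\wt\rho$ on $\overline\Omega$ in the first case, and $f=0$ in the second.
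\end{lemma}
\begin{proof}
The function $E$ is $C^2$ off the diagonal, so its mixed tangential derivatives vanish there by continuity. Fix $y\in\p\Omega$ and a Euclidean unit tangent vector $e$ at $y$. The derivative $\p_eE(y,y')$, taken in the first variable, is constant on the connected set $y'\in\p\Omega\setminus\{y\}$. Let $y'$ approach $y$ from the directions $\pm e$. The limits are $\mp(\sqrt\rho-\sqrt{\wt\rho})(y)$ in the first case and $\mp(f\sqrt\rho)(y)$ in the second. These limits are both equal and opposite, so the constant is zero. Thus $E(\cdot,y')$ is constant, and it tends to zero at $y'$. Hence $E=0$.

In the second case Mukhometov's theorem applies. In the first case we recall the classical argument for conformal rigidity \cite{Muk81,Croke}. Put $n=\sqrt\rho$ and $\wt n=\sqrt{\wt\rho}$. The $\wt\rho$-length of a maximal $\rho$-geodesic is at least its $\rho$-length, that is, $X_\rho(\wt n/n-1)\ge0$. Integrating over all such geodesics by Santal\'o's formula gives $\int_\Omega(\wt n-n)n^{d-1}\d x\ge0$. Adding the inequality with $n$ and $\wt n$ exchanged, we get $\int_\Omega(n-\wt n)(n^{d-1}-\wt n^{d-1})\d x\le0$. Therefore $n=\wt n$.
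\end{proof}

\section{Proof of the main results}\label{sec:proof}
Both theorems follow from a statement in the Laplace domain.

\begin{proposition}\label{prop:key}
There is a dense $G_\delta$ set $\mathcal R\subset\mathcal E^k$ such that the following holds for $\Omega=\Phi(\BB)$, $\Phi\in\mathcal R$. Let $z$ and the two media be as in Theorem \ref{thm:main}, let $p_1,\ldots,p_N\in\Omega$ be distinct, and let $P_i,\wt P_i$ be real polynomials, not all zero. If
\begin{equation}\label{eqn:D}
\sum_{i=1}^N\Big(P_i(\zeta^2)\,\G_{\rho,q}(p_i,z;\zeta)-\wt P_i(\zeta^2)\,\G_{\wt\rho,\wt q}(p_i,z;\zeta)\Big)=0
\end{equation}
for all large real $\zeta$, then $(\rho,q)=(\wt\rho,\wt q)$ on $\overline\Omega$ and $P_i=\wt P_i$ for every $i$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:key}}
\begin{proof}
It suffices to prove that the media coincide. Indeed, suppose that they do, but $P_i\ne\wt P_i$ for some $i$. Then \eqref{eqn:D} also holds with $(P_i,\wt P_i)$ replaced by $(P_i-\wt P_i,0)$ and with an arbitrary second medium, which contradicts the assertion on the media. The proof of that assertion has five steps.

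\medskip
\noindent\textbf{Step 1. Reduction to countably many closed sets.}
Fix integers $N,j\ge1$ and $J\ge0$. For $k<\infty$ put $m=50dM$, where the integer $M>k$ depends only on $d$, $k$ and $J$, and will be chosen in Step 5. Let $\mathcal M_j$ be the set of pairs $(\rho,q)$ with $\rho\ge1/j$, with $\rho-1$ and $q$ supported in $\{|x|\le j\}$, and with
\[
\|\rho\|_{W^{m,\infty}}+\|q\|_{W^{m,\infty}}\le j\quad\mbox{if }k<\infty,\qquad\mbox{or satisfying \eqref{eqn:gevrey} if }k=\infty.
\]
This set is compact in $C^{10}$. Let $\mathcal P_j$ be the compact set of real polynomials of degree at most $J$, with coefficients in $[-j,j]$, that are either zero or have a leading coefficient of modulus at least $1/j$. Call $(\Phi,\rho)$ \emph{$j$-simple} if, whenever $\|\Phi'-\Phi\|_{C^2}+\|\rho'-\rho\|_{C^3}<1/j$, the map $\Phi'$ is an embedding and $\rho'$ is simple on $\Phi'(\BB)$.

For $\Phi\in\mathcal E^k$ and $\Omega=\Phi(\BB)$, let $\mathcal K_j(\Phi)$ be the set of tuples $\alpha=(\rho,q,\wt\rho,\wt q,z_0,(p_i,P_i,\wt P_i)_{i=1}^N)$ such that
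\begin{itemize}
\item[(a)] both media belong to $\mathcal M_j$, and $(\Phi,\rho)$ and $(\Phi,\wt\rho)$ are $j$-simple;
\item[(b)] $z_0\in\p\BB$, and the points $p_i\in\Omega$ are at distance at least $1/j$ from each other and from $\p\Omega$;
\item[(c)] $P_i,\wt P_i,P_i-\wt P_i\in\mathcal P_j$ and $(P_i,\wt P_i)\ne(0,0)$ for every $i$;
\item[(d)] either (d1) $\max_{\overline\Omega}|\rho-\wt\rho|\ge1/j$, or (d2) $\rho=\wt\rho$ on $\RR^d$ and $\max_{\overline\Omega}|q-\wt q|\ge1/j$.
\end{itemize}
We use the supremum norm for the coefficients and Euclidean norms for the other components. The conditions are closed in $(\Phi,\alpha)$, and $\alpha$ ranges over a compact set when $\Phi$ is bounded. Moreover,
\begin{equation}\label{eqn:incl}
\mathcal K_j(\Phi')\subset\mathcal K_{2j}(\Phi)\quad\mbox{for all $\Phi'$ sufficiently close to $\Phi$ in $C^2$.}
\end{equation}
Let $\mathcal Z=\mathcal Z_{N,J,j}$ be the set of $\Phi\in\mathcal E^k$ for which some $\alpha\in\mathcal K_j(\Phi)$ satisfies \eqref{eqn:D}, with $z=\Phi(z_0)$, for all $\Re\zeta\ge2j$.

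Suppose that \eqref{eqn:D} holds for two admissible media that differ on $\overline\Omega$. Discard the indices with $P_i=\wt P_i=0$, and replace $\wt\rho$ by $\rho$ if they agree on $\overline\Omega$. Since simplicity is an open condition and $\G$ is holomorphic in $\zeta$, we get $\Phi\in\mathcal Z_{N,J,j}$ for suitable $N$, $J$ and $j$. By Baire's theorem, it therefore suffices to show that each $\mathcal Z$ is closed and has empty interior. We then take for $\mathcal R$ the complement of their union.

For closedness, let $\Phi_l\to\Phi$ in $\mathcal E^k$, with $\Phi_l\in\mathcal Z$ and corresponding tuples $\alpha_l$. Along a subsequence, $\alpha_l\to\alpha\in\mathcal K_j(\Phi)$. Fix $\zeta$ and one of the two media, and denote the kernels and the sensors by $\G_l$ and $z_l$. The operators $-\Delta+q_l+\zeta^2\rho_l$, pulled back to $\BB$, converge in norm from $\mathcal W$ to $L^{2d}$, and so do their inverses. Hence $\int\G_l(x,z_l)f(x)\d x\to\int\G(x,z)f(x)\d x$ for $f\in C_c^\infty(\Omega)$, since these integrals are, up to sign, the fluxes generated by $f$. By \eqref{eqn:crude}, the convergence $\G_l(\cdot,z_l)\to\G(\cdot,z)$ is locally uniform in $\Omega$. Thus \eqref{eqn:D} passes to the limit, and $\Phi\in\mathcal Z$.

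\medskip
\noindent\textbf{Step 2. Many domains share almost the same tuple.}
Suppose that $\mathcal Z$ has nonempty interior. Then it has an interior point $\Phi$ of class $C^\infty$. If $k=\infty$, the set $\mathcal Z$ contains all smooth embeddings close to $\Phi$ in $C^{k'}$ for some finite $k'\ge2$. In that case we write $k$ for $k'$ from now on and choose $M$ and $m$ accordingly; this is allowed because the Gevrey sets $\mathcal M_j$ are bounded in every $W^{m,\infty}$. Put $\Omega=\Phi(\BB)$ and $\mathcal K=\mathcal K_{2j}(\Phi)$. We use Section \ref{sec:prelim} with $2j$ in place of $j$, and assume $\sigma\ge4j$. For $\alpha\in\mathcal K$ and $z=\Phi(z_0)$, set
\[
D(V,\alpha;\zeta)=\sum_{i=1}^N\Big(P_i(\zeta^2)H(V;\rho,q,p_i,z,\zeta)-\wt P_i(\zeta^2)H(V;\wt\rho,\wt q,p_i,z,\zeta)\Big).
\]
The bounds in Lemma \ref{lem:var}(i) and (ii) hold for $D$, with $A$ depending only on $d$ and $J$.

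Let $\kappa$ be a large integer, and put $\varepsilon=\kappa^{-M}$ and $n=\lfloor\kappa^{1/8}\rfloor$. Let $Y$ be a maximal $\kappa^{-1/2}$-separated subset of $\p\Omega$. Fix $\chi_0\in C_c^\infty(\BB)$ with $\chi_0\ge0$ and $\chi_0=1$ near $0$. For $\xi\in[-1,1]^Y$ define
\[
V_\xi(x)=\sum_{y\in Y}\xi_y\,\chi_0(\kappa(x-y))\,\nu(y).
\]
The summands have disjoint supports, so $\|V_\xi\|_{C^s}\le C_s\kappa^s$ for every $s$. Since $M>k$, the embedding $(\mathrm{id}+\varepsilon V_\xi)\circ\Phi$ belongs to $\mathcal Z$ for large $\kappa$. By \eqref{eqn:incl}, for each $\xi\in\{0,1\}^Y$ there is $\alpha(\xi)\in\mathcal K$ with $D(\varepsilon V_\xi,\alpha(\xi);\cdot)=0$.

A bounded set of $W^{m,\infty}$ functions supported in a fixed ball can be covered by $\exp(C\delta^{-d/m})$ sets of diameter $\delta$ in the supremum norm \cite{KT}. Hence $\mathcal K$ can be split into $\mathcal N$ parts of diameter at most $\varepsilon^6$, where
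\begin{equation}\label{eqn:entropy}
\log\mathcal N\le C\kappa^{6dM/m}=C\kappa^{3/25}=o(n).
\end{equation}
One part contains $\alpha(\xi)$ for all $\xi$ in a set $\mathcal S\subset\{0,1\}^Y$ of relative size at least $1/\mathcal N$. Pick $\alpha_\kappa$ in this part. By Lemma \ref{lem:var}(ii),
\begin{equation}\label{eqn:small}
|D(\varepsilon V_\xi,\alpha_\kappa;\zeta)|\le C|\zeta|^A\varepsilon^3,\qquad\xi\in\mathcal S.
\end{equation}

We claim that, for large $\kappa$ and \emph{any} disjoint sets $I,I'\subset Y$ of cardinality $n$, there are nonzero $\xi\in\{-1,0,1\}^I$ and $\eta\in\{-1,0,1\}^{I'}$ such that
\begin{equation}\label{eqn:B}
B(\zeta):=D''(0,\alpha_\kappa;\zeta)[V_\xi,V_\eta]\quad\mbox{satisfies}\quad|B(\zeta)|\le C\kappa^{6-M}|\zeta|^A\quad\mbox{for all }\sigma\ge4j.
\end{equation}
Here $\xi$ and $\eta$ are extended by zero to $Y$. To prove the claim, fix the coordinates outside $I\cup I'$ so that the corresponding slice $\mathcal S'\subset\{0,1\}^I\times\{0,1\}^{I'}$ of $\mathcal S$ has relative size at least $1/\mathcal N$. Choose $\xi^0,\xi^1\in\{0,1\}^I$ and $\eta^0,\eta^1\in\{0,1\}^{I'}$ uniformly and independently. By two applications of the Cauchy--Schwarz inequality, all four pairs $(\xi^s,\eta^{s'})$ lie in $\mathcal S'$ with probability at least $\mathcal N^{-4}$. The probability that $\xi^0=\xi^1$ or $\eta^0=\eta^1$ is at most $2^{1-n}$, which is smaller by \eqref{eqn:entropy}. So there are four such pairs with $\xi=\xi^1-\xi^0\ne0$ and $\eta=\eta^1-\eta^0\ne0$. The alternating sum of the four corresponding values of $D$ is $O(|\zeta|^A\varepsilon^3)$, by \eqref{eqn:small}. By Taylor's formula and Lemma \ref{lem:var}(i), it also equals $\varepsilon^2B(\zeta)+O(|\zeta|^A\varepsilon^3\kappa^6)$. This proves \eqref{eqn:B}.

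\medskip
\noindent\textbf{Step 3. Choice of a shortest route.}
Pass to a sequence $\kappa\to\infty$ along which $\alpha_\kappa\to\alpha_*\in\mathcal K$, and the same alternative in (d) holds for all $\kappa$ and for $\alpha_*$. By the definition of $\mathcal P_{2j}$, each of $P_i$, $\wt P_i$ and $P_i-\wt P_i$ is eventually either zero or of a fixed degree, the same as in the limit. In this step all objects refer to $\alpha_*$.

For distinct $y,y'\in\p\Omega\setminus\{z\}$, a \emph{route} is a broken geodesic
\[
p_i\to y\to y'\to z\qquad\mbox{or}\qquad p_i\to y'\to y\to z,
\]
either for $\rho$, with $P_i\ne0$, or for $\wt\rho$, with $\wt P_i\ne0$. In case (d2) the two metrics agree, and we count each broken geodesic once. We claim that there is a pair $(y_*,y_*')$ at which
\begin{itemize}
\item[(R1)] one route is strictly shorter than all the others;
\item[(R2)] the tangential gradients of its length in $y$ and in $y'$ are both nonzero;
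\item[(R3)] in case (d2), the integral $\mathcal X$ of $(q-\wt q)/\rho$ over this route is nonzero.
\end{itemize}

Consider first one simple metric, with distance $\tau$. For $y\in\p\Omega$ and $x\ne y$, the tangential gradient of $\tau(x,y)$ in $y$ determines the initial direction of the geodesic from $y$ to $x$, because this direction is a unit vector pointing inward. This has three consequences.
\begin{itemize}
\item For $i\ne l$, the function $\tau(p_i,y)-\tau(p_l,y)$ has a nonzero tangential gradient at each of its zeros.
\item The tangential gradient of $\tau(p_i,y)-\tau(y,z)$ vanishes only if $p_i$ lies on the geodesic from $z$ to $y$, and this happens for a single $y$.
\item For given $x$ and $y$, the tangential gradient of $\tau(x,y)+\tau(y,y')$ in $y$ vanishes for at most one $y'\in\p\Omega$.
\end{itemize}
The first two statements show that the lengths of two routes, of equal and of opposite order respectively, cannot agree on an open set of pairs $(y,y')$. The third shows that neither tangential gradient of the length of a route vanishes on an open set. So there is a dense open set $\mathcal O$ of pairs on which, for each metric separately, all routes have different lengths and satisfy (R2). Near each point of $\mathcal O$, the shortest route of each metric has a fixed source and a fixed order.

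In case (d1), suppose that (R1) fails everywhere on $\mathcal O$. Then both metrics have routes, and their shortest lengths agree on $\mathcal O$. The first and the last leg of a route each depend on only one of $y$ and $y'$. So Lemma \ref{lem:rigid} applies to $E=\tau_\rho-\tau_{\wt\rho}$, which contradicts (d1). In case (d2), (R1) holds on all of $\mathcal O$. If (R3) failed everywhere on $\mathcal O$, Lemma \ref{lem:rigid} would apply to $E=X_\rho((q-\wt q)/\rho)$, which contradicts (d2). This proves the claim.

\medskip
\noindent\textbf{Step 4. The first echo does not cancel.}
After relabeling, the route in (R1) is $p_1\to y\to y'\to z$ for the metric $\rho$. From now on all objects refer to $\alpha_\kappa$. Let
\[
\ell_\kappa(y,y')=\tau_\rho(p_1,y)+\tau_\rho(y,y')+\tau_\rho(y',z).
\]
Near $(y_*,y_*')$, these functions converge in $C^1$ to the length of the route for $\alpha_*$. By (R2), there are curves $\mathbf y$ and $\mathbf y'$ in $\p\Omega$, starting at $y_*$ and $y_*'$, such that both partial derivatives of $\ell_\kappa(\mathbf y(s),\mathbf y'(s'))$ are at least $c$, for small $s,s'$ and large $\kappa$. For $1\le l\le n$, choose $y_l,y_l'\in Y$ within distance $\kappa^{-1/2}$ of $\mathbf y(l\kappa^{-1/4})$ and $\mathbf y'(l\kappa^{-1/4})$, respectively. These $2n$ points are distinct, and they lie within distance $C\kappa^{-1/8}$ of $y_*$ and $y'_*$.

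Apply \eqref{eqn:B} with $I=\{y_l\}$ and $I'=\{y_l'\}$. Let $l_0$ and $l_0'$ be the smallest indices at which $\xi$ and $\eta$, respectively, are nonzero, and put $\ell=\ell_\kappa(y_{l_0},y'_{l_0'})$. By Lemma \ref{lem:var}(iii), $B$ is a sum of integrals, one for each active bump in $I$, each active bump in $I'$ and each route. Call the term given by $y_{l_0}$, $y'_{l'_0}$ and the route in (R1) the main term. On its domain of integration, the length of the route is $\ell+O(\kappa^{-1})$. In every other term, the length is at least $\ell+c\kappa^{-1/4}$. This follows from the monotonicity of $\ell_\kappa$ for the other bumps, and from (R1) for the other routes. Therefore \eqref{eqn:upper} gives
\begin{equation}\label{eqn:Bupper}
|B(\zeta)|\le C\kappa^Ae^{-\sigma\ell},\qquad\sigma\ge4j,\ |\zeta|\le3\kappa.
\end{equation}
It also shows that, at $\zeta=\kappa$, all the terms other than the main one add up to $O(\kappa^Ae^{-\kappa\ell-c\kappa^{3/4}})$.

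At $\zeta=\kappa$ the main term has the form
\[
\pm\int_{\p\Omega}\int_{\p\Omega}h(y)h'(y')\,\Pi_{\rho,q}(p_1,y,y';\kappa)\,\Theta(y,y')\d S_y\d S_{y'},
\]
where $h$ and $h'$ are the normal components of the two bumps. They are nonnegative, with integrals at least $c\kappa^{1-d}$. By Lemma \ref{lem:real}, $\Pi_{\rho,q}\ge c\kappa^{-A}e^{-\kappa\ell}$ on their supports. In case (d1), $\Theta=P_1(\kappa^2)$ and $P_1\ne0$. In case (d2), Lemma \ref{lem:real}(ii) gives, uniformly on the supports,
\[
\Theta=P_1(\kappa^2)-\wt P_1(\kappa^2)\frac{\Pi_{\rho,\wt q}}{\Pi_{\rho,q}}=(P_1-\wt P_1)(\kappa^2)-\wt P_1(\kappa^2)\,\frac{\mathcal X+o(1)}{2\kappa}.
\]
The first summand is zero or asymptotic to a nonzero multiple of an even power of $\kappa$. By (R3), the second is zero or asymptotic to a nonzero multiple of an odd power. By (c), they are not both zero. Thus, in either case, $\Theta$ has a constant sign and $|\Theta|\ge c/\kappa$. We conclude that
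\begin{equation}\label{eqn:Blower}
|B(\kappa)|\ge c\kappa^{-A}e^{-\kappa\ell}.
\end{equation}

\medskip
\noindent\textbf{Step 5. The contradiction.}
The function $e^{\zeta\ell}B(\zeta)$ is holomorphic on the half-disc $\{\sigma\ge4j,\ |\zeta-4j|\le2\kappa\}$. It is bounded there by $C\kappa^A$, by \eqref{eqn:Bupper}. On the diameter $\sigma=4j$ it is bounded by $C\kappa^{A-M}$, by \eqref{eqn:B}, since $\ell$ is bounded. The harmonic measure of the diameter at the point $\zeta=\kappa$ is at least $1-\frac4\pi\arctan\frac12>\frac13$. The two-constants theorem and \eqref{eqn:Blower} now give
\[
c\kappa^{-A}\le e^{\kappa\ell}|B(\kappa)|\le C\kappa^{A-M/3}.
\]
The exponent $A$ depends only on $d$ and $J$, and not on $M$ or $m$. We may therefore fix $M>\max(k,6A)$ from the outset, and we reach a contradiction as $\kappa\to\infty$. Hence $\mathcal Z$ has empty interior.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
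\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal R$ be given by Proposition \ref{prop:key}. Allowing zero amplitudes, we write $F$ and $\wt F$ with the same distinct points $p_i$ and the same partition of $(0,T)$. Let $(t_0,t_1)$ be the first interval of the partition on which $F$ or $\wt F$ is nonzero. For $0<t<t_1-t_0$ we have $g_i(t_0+t)=e_i(t)$ and $\wt g_i(t_0+t)=\wt e_i(t)$, with exponential polynomials $e_i$ and $\wt e_i$ that are not all zero. By Lemma \ref{lem:flux} and \eqref{eqn:data},
\[
\sum_{i=1}^Nt\int_0^1\Big(e_i((1-s)t)K(p_i,st)-\wt e_i((1-s)t)\wt K(p_i,st)\Big)\d s=0,\qquad0<t<t_1-t_0,
\]
where $\wt K$ is the kernel of the second medium. The left-hand side is analytic for $t>0$, so it vanishes for all $t>0$. The Laplace transforms of the $e_i$ and $\wt e_i$ are real rational functions. Taking the Laplace transform and multiplying by a common denominator, we obtain \eqref{eqn:D}. By Proposition \ref{prop:key}, the media agree on $\overline\Omega$, and $F=\wt F$ on $(t_0,t_1)$.

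The source $F-\wt F\in\mathcal A_{\rm pwe}$ now produces zero flux at $z$ in the common medium. If it were nonzero, the same argument applied to the pair $(F-\wt F,0)$ would show that it vanishes on the first interval on which it is nonzero. Hence $F=\wt F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) is the case $\rho=\wt\rho=1$. For (ii), the function $w=\sqrt{a(z)a}\,u$ solves \eqref{eqn:heat} with the medium and the source
\[
\Big(\frac1a,\ \frac qa+\frac{\Delta\sqrt a}{\sqrt a}\Big)\in\mathcal M^k,\qquad\sqrt{\frac{a(z)}a}\,F\in\mathcal A_{\rm pwe},
\]
and $\p_\nu w(z,t)=a(z)\p_\nu u(z,t)$. Theorem \ref{thm:main} determines $a$, and then $q$ and $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}
\begin{proof}
Titchmarsh's theorem \cite{Titchmarsh} states that if $f_1,f_2\in L^1(0,T)$ and $f_1*f_2=0$ on $(0,T)$, then $f_i=0$ a.e. on $(0,T_i)$, $i=1,2$, for some $T_1,T_2\ge0$ with $T_1+T_2\ge T$. In particular, if $f_1\ne0$ and $f_2$ is analytic on $(0,\infty)$, then $f_2=0$.

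(i) Write $\mu=\sum_ia_i\delta(x-p_i)$ and $\wt\mu=\sum_i\wt a_i\delta(x-p_i)$. By Lemma \ref{lem:flux}, the convolution of $g$ with $\sum_i(a_iK(p_i,\cdot)-\wt a_i\wt K(p_i,\cdot))$ vanishes on $(0,T)$. So this sum vanishes identically. Its Laplace transform gives \eqref{eqn:D} with constant polynomials, and Proposition \ref{prop:key} applies.

(ii) Theorem \ref{thm:main}, applied on a short initial interval, shows that the media coincide and that $p=\wt p$. Then $(g-\wt g)*K(p,\cdot)=0$ on $(0,T)$. The Laplace transform of $K(p,\cdot)$ is positive for large $\lambda$, so $K(p,\cdot)\ne0$. Hence $g=\wt g$.
\end{proof}

\section{Examples and discussions}\label{sec:disc}
The first example shows that some condition on the domain is needed.

\begin{example}
Let $\Omega$ be invariant under the reflection $R$ in a hyperplane through $z$. In a ball, every sensor lies on such a hyperplane. The triples $(\rho,q,F)$ and $(\rho\circ R,q\circ R,F\circ R)$ produce the same flux at $z$, so the conclusion of Theorem \ref{thm:main} fails.
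\end{example}

The proof uses that the medium is smoother than a generic boundary; see \eqref{eqn:entropy}. In the plane this is not an artifact of the method.

\begin{example}
Let $\Omega\subset\RR^2$ be \emph{any} simply connected bounded $C^\infty$ domain, and let $z\in\p\Omega$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pommerenke}, conformal automorphisms of $\Omega$ are smooth up to the boundary. Let $\varphi$ be a parabolic automorphism fixing $z$. Then $|\varphi'(z)|=1$, and $\varphi$ has no fixed point in $\Omega$. If $u$ solves \eqref{eqn:heat} with $F=g(t)\delta(x-p)$, then $u\circ\varphi$ solves it with
\[
\wt\rho=|\varphi'|^2\rho\circ\varphi,\qquad\wt q=|\varphi'|^2q\circ\varphi,\qquad\wt F=g(t)\delta(x-\varphi^{-1}(p)),
\]
and has the same flux at $z$. The new medium is smooth, and it is simple whenever the original one is, because the two metrics are isometric. Thus, for $d=2$ and $k=\infty$, Theorem \ref{thm:main} becomes false if the Gevrey condition is dropped.
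\end{example}

Finally, one sensor cannot identify a source with a completely arbitrary amplitude, even in a known medium.

\begin{example}
For $p\ne\wt p$, take $g=K(\wt p,\cdot)$ and $\wt g=K(p,\cdot)$. By Lemma \ref{lem:flux} and the commutativity of convolution, the sources $g(t)\delta(x-p)$ and $\wt g(t)\delta(x-\wt p)$ produce the same flux at $z$.
\end{example}

Our results concern uniqueness only. The proof gives neither a stability estimate nor a criterion for deciding whether a given domain belongs to $\mathcal R$. In particular, it complements the results of \cite{GJKL}, which hold for explicit domains, and does not contain them. It remains open whether simplicity can be removed, and whether a few more sensors determine an unknown medium together with arbitrary amplitudes.

\end{document}
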